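# Macroscopic limits of chemical stochastic thermodynamics without a WKB hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge and Qian derived the large-volume limits of entropy production, free energy, free energy dissipation and housekeeping heat for the chemical master equation. They assumed a smooth quasi-potential and WKB asymptotics for the unknown distributions. We remove these assumptions, allow arbitrary attractors, and obtain sharp bounds at kinks of the quasi-potential. We also find the order-one correction to the entropy production. The results apply to every reversible mass-action network, with arbitrary rate constants.

## 1. Previous results and what is new

The main theorem of Ge and Qian [1, §3.2] identifies the limits of the four quantities above, divided by the volume $V$. It assumes that:

- the stationary law concentrates at one fixed point;
- it satisfies a large deviation principle with a $C^2$ quasi-potential $\varphi^{ss}$;
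- it has a positive $C^2$ WKB prefactor.

The proof uses similar asymptotics for the time-dependent law. These are assumptions on the solution, and quasi-potentials can fail to be differentiable [2].

Other rigorous results for reaction networks use a balance condition. Complex balance gives an explicit stationary law and quasi-potential [3], and Maas and Mielke [4] prove convergence of gradient structures under detailed balance. For general networks, Gao and Liu [5] give the limit of the dissipation law formally, and the physics literature [6] uses a large deviation ansatz. For diffusions, Qian and Shen [7] obtain the order-one term of the entropy production from a WKB expansion of the density.

To my knowledge, the following results are new.

1. The macroscopic limits hold with no WKB, smooth-potential, monostability or balance assumption (Theorem 1).
2. Dissipation and housekeeping heat converge at all but countably many times, with optimal bounds at the other times. The ratio limit that [1] derives from its WKB hypothesis holds wherever the potential is differentiable (Theorem 2).
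3. The entropy production has an explicit expansion up to $o(1)$ (Theorem 3).
4. Our hypotheses hold for all reversible mass-action networks (Theorem 4).

We do not prove that the stationary potentials have a unique limit. Statements involving them hold along subsequences in general, and along the full sequence under the stationary large deviation principle assumed in [1].

## 2. Setting and results

Reactions are indexed by $j\in\{\pm1,\dots,\pm M\}$. Their jumps $\nu_{-j}=-\nu_j$ generate $\mathbb Z^d$. If there are conservation laws, we use lattice coordinates on the stoichiometric class.

The rates $r_j(n)$ depend on $V$, and $r_j(n)>0$ if and only if $r_{-j}(n+\nu_j)>0$. The chain $X_t$ starts at $n_V$ and has law $p_t$. We assume $n_V/V\to x_0\in\Omega$, where $\Omega\subset\mathbb R^d$ is open and connected. Put $\langle n\rangle=V+|n|$. Throughout, $V$ is large.

- **(A1)** $r_j(n)/V-R_j(n/V)\to0$ uniformly for $n/V$ in compact subsets of $\Omega$. Each $R_j$ is positive and locally Lipschitz on $\Omega$.
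- **(A2)** For some $q\ge1$, all nonzero rates lie in $[\langle n\rangle^{-q},\langle n\rangle^q]$. The chain is nonexplosive, and $\sup_{t\le T}\mathbb E\langle X_t\rangle^k\le V^{C(k,T)}$ for all $k,T$.

We use (A2) to control states far from the trajectory, which are not estimated in [1]. Some results need smoother rates.

- **(A3)** On compact subsets of $\Omega$, $r_j(n)=VR_j^V(n/V)$ with $R_j^V$ bounded in $C^2$.
- **(A4)** $R_j\in C^2$, $n_V-Vx_0\to m_0$, and $r_j(n)=VR_j(n/V)+\tilde R_j(n/V)+o(1)$ locally uniformly, with $\tilde R_j$ continuous.

Set
$$b=\sum_j\nu_jR_j,\qquad \Gamma=\sum_jR_j\nu_j\nu_j^{\mathsf T},\qquad \sigma=\sum_jR_j\log\frac{R_j}{R_{-j}}.$$
Let $x(t)$, $0\le t<T_*$, be the maximal solution in $\Omega$ of $\dot x=b(x)$, $x(0)=x_0$.

In statements involving $\pi=\pi_V$, we assume that the communicating class of $n_V$ has a stationary law $\pi$. Write $\nabla_hf(n)=f(n+h)-f(n)$, and define
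$$\dot S=-\sum_{n,j}p_t\,r_j\,\nabla_{\nu_j}\log p_t,\qquad D=\sum_{n,j}p_t\,r_j\,\nabla_{\nu_j}\log\pi,$$
$$Q=\sum_{n,j}p_t(n)r_j(n)\log\frac{r_j(n)}{r_{-j}(n+\nu_j)}.$$
The four quantities of [1] are
$$e_p=\dot S+Q,\qquad f_d=\dot S+D,\qquad Q_{hk}=e_p-f_d,\qquad F=\sum_np_t\log\frac{p_t}{\pi}.$$
Finally, put
$$\varphi_V(x)=-\frac1V\log\frac{\pi(\lfloor Vx\rfloor)}{\pi(n_V)}.$$

**Theorem 1.** Assume (A1) and (A2).

(a) $e_p(t)/V\to\sigma(x(t))$ locally uniformly on $(0,T_*)$.

(b) Every sequence $V\to\infty$ has a subsequence on which $\varphi_V$ converges locally uniformly to a locally Lipschitz function $\varphi$. Put $\psi(t)=\varphi(x(t))$. Along this subsequence, for $0<s<t<T_*$,
$$\frac{F(t)-F(0)}V\to\psi(t),\qquad \frac1V\int_s^tf_d\to\psi(s)-\psi(t).$$

(c) Suppose, as in [1], that $V^{-1}\log\pi(VB)\to-\inf_B\varphi^{ss}$ for small open balls $B\subset\Omega$, with $\varphi^{ss}$ finite and lower semicontinuous. Then no subsequence is needed, $\varphi=\varphi^{ss}-\varphi^{ss}(x_0)$, and $F(t)/V\to\varphi^{ss}(x(t))$.

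**Theorem 2.** Assume (A1)–(A3), and take any sequence on which $\varphi_V\to\varphi$.

(a) At every $t\in(0,T_*)$ the one-sided derivatives of $\psi$ exist, and
$$-\psi'_-(t)\le\liminf\frac{f_d(t)}V\le\limsup\frac{f_d(t)}V\le-\psi'_+(t).\tag{1}$$
The two derivatives agree at all but countably many $t$. Wherever they agree,
$$f_d(t)/V\to-\psi'(t),\qquad Q_{hk}(t)/V\to\sigma(x(t))+\psi'(t).$$

(b) If $\varphi$ is differentiable at $x$ and $n/V\to x$, then $\pi(n-h)/\pi(n)\to e^{h\cdot\nabla\varphi(x)}$ for every $h\in\mathbb Z^d$. Moreover, $\sum_jR_j(x)(e^{\nu_j\cdot\nabla\varphi(x)}-1)=0$.

(c) The bounds (1) are optimal. There is an example in which they differ, and every value strictly between them is the limit for a suitable choice of $n_V$.

**Theorem 3.** Assume (A1)–(A4). With coefficients evaluated at $x(t)$, let
$$\dot\Sigma=(Db)\Sigma+\Sigma(Db)^{\mathsf T}+\Gamma,\qquad \dot m=(Db)m+\tfrac12D^2b:\Sigma+\sum_j\nu_j\tilde R_j,$$
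where $\Sigma(0)=0$ and $m(0)=m_0$. Put
$$\kappa=\sum_j\Big[\tilde R_j\Big(1+\log\frac{R_j}{R_{-j}}\Big)-\frac{R_j}{R_{-j}}\big(\tilde R_{-j}+\nu_j\cdot\nabla R_{-j}\big)\Big].$$
For each $t\in(0,T_*)$ we have $\dot S\to\frac12\frac d{dt}\log\det\Sigma$, and
$$e_p(t)=V\sigma+\tfrac12\tfrac d{dt}\log\det\Sigma+\nabla\sigma\cdot m+\tfrac12D^2\sigma:\Sigma+\kappa+o(1).$$

**Theorem 4.** Consider any reversible network $y_j\rightleftharpoons y_{-j}$ on $N$ species, with mass-action rates
$$r_j(n)=k_jV^{1-|y_j|_1}\frac{n!}{(n-y_j)!}\,\mathbf 1_{n\ge y_j},\qquad k_j>0.$$
If $n_V/V\to x_0\in(0,\infty)^N$, then (A1)–(A3) hold on the positive stoichiometric class. If $n_V-Vx_0$ converges, (A4) holds too.

Recent preprints show that weakly reversible mass-action chains are positive recurrent on every class [8, 9]. Another shows that positive solutions of their rate equations are global and stay positive [10]. Thus in Theorem 4, $\pi_V$ exists and $T_*=\infty$. The main theorems of [8, 9] concern fixed rate constants and do not give the dependence on $V$ required in (A2).

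Below, $0<\tau<T<T_*$ are fixed, and $K\subset\Omega$ is compact. Constants $c,C>0$ do not depend on $V$.

## 3. Localization

For each $\varepsilon>0$,
$$\mathbb P\Big(\sup_{t\le T}|X_t/V-x(t)|>\varepsilon\Big)\le e^{-cV}.\tag{2}$$
This is standard. Stop the chain when it leaves a small tube around $x(\cdot)$. The martingale part of $X/V$ then has jumps $O(1/V)$ at total rate $O(V)$. The exponential martingale inequality and Gronwall's lemma give (2).

Stationarity gives $\pi(n)r_j(n)\le\pi(n+\nu_j)\sum_ir_i(n+\nu_j)$. Using this in both directions along an edge, we obtain
$$|\nabla_{\nu_j}\log\pi(n)|\le C\log\langle n\rangle\ \text{ on every edge},\qquad |\nabla_{\nu_j}\log\pi|\le C\ \text{ on }VK.\tag{3}$$
Each unit vector is a fixed finite sum of jumps. Hence $|\varphi_V(x)-\varphi_V(y)|\le C(|x-y|+1/V)$ on $K$.

**Lemma 5.** The sums $\dot S,Q,D$ converge absolutely. Uniformly for $t\in[\tau,T]$, their terms with $|n/V-x(t)|>\varepsilon$ have total absolute value $O(e^{-cV})$. Also,
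$$\mathbb E\log\frac{\pi(X_t)}{\pi(n_V)}=\int_0^tD=-V\varphi_V(x(t))+o(V).\tag{4}$$

*Proof.* Let $\Lambda=C\langle n\rangle^q$ bound $|\partial_tp_t(n)|$ and the total rates at $n$ and its neighbours. For $s=p_t(n)/(2\Lambda)\le\tau$ we have $p_{t-s}(n)\ge p_t(n)/2$. If $r_j(n)>0$, paths with one jump in $[t-s,t]$ give
$$p_t(n+\nu_j)\ge p_{t-s}(n)\,r_j(n)\,se^{-\Lambda s}\ge c\,p_t(n)^2\langle n\rangle^{-2q}.$$
Thus $|\nabla_{\nu_j}\log p_t(n)|\le|\log p_t(n)|+C\log\langle n\rangle$.

Together with (3) and (A2), this bounds each term of the three sums by $p_t(n)^{1/2}\langle n\rangle^C$. For any set $B$, two applications of Cauchy–Schwarz give
$$\sum_Bp_t^{1/2}\langle n\rangle^C\le C\Big(\sum_Bp_t\langle n\rangle^{2C+d+1}\Big)^{1/2}\le V^{C'}p_t(B)^{1/4}.$$
Now (2) proves the first two assertions.

By (3) and (A2), the total variation of $\log\pi(X_\cdot)$ on $[0,T]$ is integrable. Compensating its jumps gives the first equality in (4).

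Let $\zeta$ be the exit time from the $\varepsilon$-tube. The jumps after $\zeta$ contribute at most $\mathbb E\int_0^T\mathbf 1_{\zeta\le s}\langle X_s\rangle^Cds=O(e^{-cV})$. The stopped value of $\log(\pi(X_t)/\pi(n_V))$ is always $O(V)$, and it equals $-V\varphi_V(x(t))+O(\varepsilon V)$ on $\{\zeta>t\}$. Let $V\to\infty$ and then $\varepsilon\to0$. ∎

## 4. A second-difference estimate

**Lemma 6.** Under (A1), $|\nabla_{\nu_j}\log p_t|\le C$ on $VK$ for $t\in[\tau,T]$.

*Proof.* Each $n\in VK$ is joined to $n_V$ by a reaction path of length $\ell\le CV$ inside $VK'$, for a fixed compact $K'\subset\Omega$. Therefore
$$p_t(n)\ge e^{-CVt}(cVt)^\ell/\ell!\ge e^{-C_0V}.$$
The same bound holds at the neighbours of $n$.

Let $B$ be the lattice ball about $n$ of radius $\varepsilon V$, with $\varepsilon$ small. Let $\Lambda V$ bound the total rates in and next to $B$. Let $\mathcal A$ be the forward matrix of the chain killed on leaving $B$. For $\delta<\tau$ put $v_s=e^{s\mathcal A}(p_{t-\delta}|_B)$.

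By Duhamel's formula, $p_t-v_\delta\ge0$ is the contribution of mass entering $B$ during $[t-\delta,t]$. The inflow rate is at most $\Lambda V$, and this mass needs at least $c_1V$ jumps to reach $n$ or a neighbour. At those sites, a Poisson tail bound gives
$$p_t-v_\delta\le\delta\Lambda V\,(e\Lambda\delta/c_1)^{c_1V}.$$
Fix $\delta$ so small that this is at most $\frac12e^{-C_0V}$. Then $v_\delta\le p_t\le2v_\delta$ at those sites.

The matrix $\mathcal A+\Lambda VI$ has nonnegative entries. So $U(s)=e^{\Lambda Vs}v_s(n)$ is a power series with nonnegative coefficients, and $\log U$ is convex in $\log s$. Since $v_s\le1$,
$$\delta\,r_{-j}(n+\nu_j)\frac{v_\delta(n+\nu_j)}{v_\delta(n)}\le\frac{\delta U'(\delta)}{U(\delta)}\le\log\frac{U(e\delta)}{U(\delta)}\le CV.$$
Thus $p_t(n+\nu_j)\le Cp_t(n)$. Exchanging the two sites gives the reverse bound. ∎

The next estimate replaces the WKB hypothesis. It is of Li–Yau type [11]; see [12] for the heat equation on graphs. Here the rates vary in space and the chain need not satisfy detailed balance.

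**Proposition 7.** Assume (A1) and fix $h\in\mathbb Z^d$. There is $\omega=\omega_V\to0$ such that, for $u=\pi$ and for $u=p_t$ with $t\in[\tau,T]$,
$$\log u(n+h)+\log u(n-h)-2\log u(n)\ge-C\omega\qquad(n\in VK).$$
Under (A3) one can take $\omega=1/V$.

*Proof.* Work on a compact neighbourhood of $K$, with $t\in[\tau/2,T]$. Under (A3) put $\omega=1/V$. Otherwise put $\omega^2=1/V+\max_j\sup|r_j/V-R_j|$. In both cases, first differences of $\log r_j$ and $r_j/V$ are $O(\omega)$, and second differences are $O(\omega^2)$.

*Step 1: a differential inequality.* Use the time $s=Vt$, and put $w=\log u$. The master equation reads
$$\partial_sw=\sum_jk_j-\sum_j\frac{r_j}V,\qquad k_j(n)=\frac{r_{-j}(n+\nu_j)}V\,e^{\nabla_{\nu_j}w(n)}.$$
By (3) or Lemma 6, $c\le k_j\le C$. Define
$$\mathcal L=\sum_jk_j\nabla_{\nu_j},\qquad g=\nabla_hw,\qquad Y(n)=g(n-h)-g(n),\qquad E=\sum_j(\nabla_{\nu_j}g)^2.$$
We must show $Y\le C\omega$. We already know that $|Y|\le C$.

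The numbers $\alpha_j^\pm=\log k_j(n\pm h)-\log k_j(n)$ are bounded and satisfy
$$\alpha_j^++\alpha_j^-=-\nabla_{\nu_j}Y+O(\omega^2),\qquad \alpha_j^+=\nabla_{\nu_j}g+O(\omega).$$
Moreover,
$$\partial_sY=-\sum_jk_j\big(e^{\alpha_j^+}+e^{\alpha_j^-}-2\big)+O(\omega^2).$$
On bounded sets, $e^\alpha-1-\alpha\ge c\alpha^2$. Hence
$$(\partial_s-\mathcal L)Y\le-cE+C\omega^2.\tag{5}$$
Fix a reaction path $\gamma$ from $0$ to $-h$. Telescoping $g$ along it gives
$$Y(n)^2\le C\sum_{z\in\gamma}E(n+z).\tag{6}$$

*Step 2: a maximum principle.* Fix $n_*\in VK$ and a small $\varepsilon>0$. Put
$$\rho(n,s)=\min\{s-V\tau/2,\ \varepsilon V-|n-n_*|\}.$$
Let $A$ be the maximum of $Y/(\omega+1/\rho)$ over $\{\rho\ge0,\ s\le VT\}$, where the quotient is zero if $\rho=0$. Since $\rho(n_*,Vt)\ge cV$ for $t\ge\tau$, it suffices to prove $A\le C$.

Suppose $A$ is large and is attained at $(n,s)$. Put $\beta=\omega+1/\rho(n,s)$. Then $A\beta=Y(n,s)\le C$, so $\beta$ is small and $\rho(n,s)$ is large.

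The function $\Psi=A(\omega+1/\rho)-Y$ is nonnegative and vanishes at $(n,s)$. Within a fixed distance of this point, (5) gives, for almost every time,
$$(\partial_s-\mathcal L)\Psi\ge cE-CA\beta^2.$$

Run an auxiliary chain $\xi_\theta$ from $n$, with jumps $\nu_j$ at rates $k_j(\cdot,s-\theta)$. Stop it at the exit time $\zeta$ from a ball of fixed radius containing $n+\gamma$. For $\theta\le2$, Dynkin's formula gives
$$\mathbb E\,\Psi(\xi_{\theta\wedge\zeta},s-\theta\wedge\zeta)+c\,\mathbb E\int_0^{\theta\wedge\zeta}E(\xi_{\theta'},s-\theta')\,d\theta'\le CA\beta^2.$$
At each time $\theta\in[1,2]$, the chain is unstopped and at any prescribed site of $n+\gamma$ with probability at least $c$. Using (6), we obtain
$$\Psi(n,s-\theta)\le CA\beta^2\quad(1\le\theta\le2),\qquad \int_1^2Y(n,s-\theta)^2\,d\theta\le CA\beta^2.$$
Since $\rho$ is nondecreasing in time, the first bound gives $Y(n,s-\theta)\ge A\beta-CA\beta^2\ge A\beta/2$. The second then gives $A^2\beta^2/4\le CA\beta^2$. Hence $A\le4C$. ∎

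Under (A3), summing the proposition along a lattice line gives
$$\frac{w(n)-w(n-\ell h)}\ell-\frac{C\ell}V\le\nabla_hw(n)\le\frac{w(n+\ell h)-w(n)}\ell+\frac{C\ell}V\tag{7}$$
for $w=\log u$, $n\in VK$ and $1\le\ell\le cV$. The constants may depend on $h$.

## 5. Proof of Theorem 1

Take $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $x([0,T])$. In sums, $\chi$ is evaluated at $n/V$. Write $p=p_t$ and $w=\log p$.

Lemma 6, summation by parts, (2) and Proposition 7 give
$$c\sum\chi p(\nabla_hw)^2\le\sum\chi\,\nabla_hp\,\nabla_hw=\sum\chi pY+O(e^{-cV})\le C\omega.\tag{8}$$
Put $\Upsilon(a)=e^a-1-a$, so that $-p\nabla_hw=p\Upsilon(\nabla_hw)-\nabla_hp$. Lemma 5 and another summation by parts give
$$\dot S=\sum_{n,j}\chi p\,r_j\Upsilon(\nabla_{\nu_j}w)+\sum_{n,j}\chi p\,\big(r_j(n)-r_j(n-\nu_j)\big)+O(e^{-cV}).\tag{9}$$
By (8), $\dot S=O(V\omega)=o(V)$ uniformly on $[\tau,T]$. By Lemma 5 and (A1), $Q/V\to\sigma(x(t))$ uniformly there. This proves (a).

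The compactness in (b) follows from the Lipschitz bound after (3) and the Arzelà–Ascoli theorem. Gibbs' inequality, with reference weights $\langle n\rangle^{-d-1}$, shows that the Shannon entropy of $p_t$ is $O(\log V)$. Since $F(0)=-\log\pi(n_V)$, both limits in (b) follow from (4) and $\dot S=o(V)$.

For (c), the same Lipschitz bound gives
$$V^{-1}\log\pi(VB_\varepsilon(x))=V^{-1}\log\pi(\lfloor Vx\rfloor)+O(\varepsilon)+o(1).$$
Letting $V\to\infty$ and then $\varepsilon\to0$ gives $-V^{-1}\log\pi(\lfloor Vx\rfloor)\to\varphi^{ss}(x)$. This identifies $\varphi$ and the limit of $F(0)/V$. ∎

## 6. Proof of Theorem 2

By Proposition 7, $\varphi(x+sh)+\varphi(x-sh)-2\varphi(x)\le C_hs^2$ locally, for each $h\in\mathbb Z^d$. So the one-sided directional derivative $\varphi'(x;h)$ exists. Since $\varphi$ is locally Lipschitz, $\varphi'(x;v)$ then exists for every $v\in\mathbb R^d$ and is continuous in $v$.

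Apply (7) to $\log\pi$ with $\ell=\lfloor sV\rfloor$. Let $V\to\infty$ and then $s\downarrow0$. Whenever $n/V\to x$, we obtain
$$\varphi'(x;h)\le\liminf\big(-\nabla_h\log\pi(n)\big)\le\limsup\big(-\nabla_h\log\pi(n)\big)\le-\varphi'(x;-h).\tag{10}$$

**Part (b).** At a point of differentiability the two ends of (10) agree, which gives the ratio limit. Dividing the stationary master equation by $V\pi(n)$ and passing to the limit gives the Hamilton–Jacobi equation.

**Part (a).** Put $x=x(t)$ and $P_V(h)=-\sum\chi p_t\nabla_h\log\pi$, which is bounded for each $h$. By (8) and Cauchy–Schwarz, $\sum|\nabla_h(\chi p_t)|\to0$. Since $\nabla_{h+h'}f(n)=\nabla_hf(n)+\nabla_{h'}f(n+h)$, it follows that
$$P_V(h+h')-P_V(h)-P_V(h')\to0.$$
Every subsequential limit of $P_V$ therefore has the form $h\mapsto\eta\cdot h$. Along such a subsequence, Lemma 5 and $\dot S=o(V)$ give
$$f_d/V=-\sum_jR_j(x)P_V(\nu_j)+o(1)\to-\eta\cdot b(x).$$

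By (2) and (10), $\eta\cdot h\ge\varphi'(x;h)$ for all integer vectors $h$. Homogeneity and continuity extend this to all real vectors. Take $h=\pm b(x)$, and note that
$$\psi'_+(t)=\varphi'(x;b(x)),\qquad\psi'_-(t)=-\varphi'(x;-b(x)).$$
This proves (1).

If $\psi'_+(t)<\psi'_-(t)$, then $t$ is a strict local maximum of $s\mapsto\psi(s)-\lambda s$ for some rational $\lambda$. A function has at most countably many strict local maxima, so there are at most countably many such $t$. The limit of $Q_{hk}$ follows from Theorem 1(a).

**Part (c).** On $\mathbb N^2$, let each coordinate increase at rate $5V$ and, when positive, decrease at rate $16V$. Put
$$u_1(n)=(5/16)^{n_1+n_2},\qquad u_2(n)=2^{-n_1}4^{-n_2},\qquad\theta=\frac{u_2}{u_1+u_2}.$$
When $n_2=0$, add $4V\theta(n)$ to the rate of $n\to n+e_1$. When $n_1=0<n_2$, add $8V\theta(n)$ to the rate of $n\to n-e_2$.

Under the measure $u_1+u_2$, the net currents are:

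- from $n$ to $n+e_1$: $-3Vu_2(n)$ if $n_2>0$, and $Vu_2(n)$ if $n_2=0$;
- from $n$ to $n+e_2$: $Vu_2(n)$ if $n_1>0$, and $-Vu_2(n)$ if $n_1=0$.

Their divergence vanishes at every site, so $\pi\propto u_1+u_2$. Hypotheses (A1)–(A3) hold on $\Omega=(0,\infty)^2$, with $b=(-11,-11)$. Up to a constant,
$$\varphi(x)=\min\{(x_1+x_2)\log(16/5),\ x_1\log2+x_2\log4\}.$$

Choose $x_0$ and $t>0$ so that $x(t)\in\Omega$ lies on the line where the two expressions agree. The bounds in (1) are then $11\log8$ and $11\log(256/25)$.

Take $n_V=\lfloor Vx_0+\sqrt Vz\rfloor$. By the central limit theorem, $V^{-1/2}\log(u_1/u_2)(X_t)$ converges to a nondegenerate Gaussian variable, whose mean can be prescribed through $z$. Let $\lambda$ be the probability that this variable is positive. Then
$$f_d(t)/V=D/V+o(1)\to11\big[\lambda\log(256/25)+(1-\lambda)\log8\big].$$
Every $\lambda\in(0,1)$ occurs. ∎

## 7. Proof of Theorem 3

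**The term $Q$.** Let $\xi_t=X_t/V-x(t)$, stopped at the exit time $\zeta$ from a small tube. By (A4),
$$\xi_t=\xi_0+\int_0^{t\wedge\zeta}\Big[b(x+\xi)-b(x)+\frac1V\sum_j\nu_j\tilde R_j(x+\xi)+o(1/V)\Big]ds+\mathcal M_t,$$
where $\mathcal M$ is a martingale.

The Burkholder and Gronwall inequalities give $\mathbb E\sup_{t\le T}|\xi_t|^4=O(V^{-2})$. The martingale central limit theorem gives $\sqrt V\xi_t\Rightarrow\mathcal N(0,\Sigma(t))$, as in Kurtz's theorem [13, Ch. 11]. Here $\Sigma(t)$ is positive definite for $t>0$, because $\Gamma$ is. It follows that $V\mathbb E\,\xi_t\xi_t^{\mathsf T}\to\Sigma(t)$.

Take expectations in the displayed equation and expand $b$ to second order. The fourth moment controls the remainder, and Gronwall's lemma gives $V\mathbb E\xi_t\to m(t)$.

By (A4), locally uniformly,
$$\sum_jr_j(n)\log\frac{r_j(n)}{r_{-j}(n+\nu_j)}=V\sigma(n/V)+\kappa(n/V)+o(1).$$
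Lemma 5 and a Taylor expansion of $\sigma$ now give
$$Q=V\sigma+\nabla\sigma\cdot m+\tfrac12D^2\sigma:\Sigma+\kappa+o(1).$$

**The term $\dot S$.** Put $z=(n-Vx(t))/\sqrt V$, $\varrho=V^{d/2}p_t$ and $\ell=\lceil\sqrt V\rceil$. All estimates below are for $n/V$ in a compact neighbourhood of $\operatorname{supp}\chi$.

Apply Proposition 7 successively in the coordinate directions. It shows that $\log p_t(n)$ is at most $C$ plus the average of $\log p_t$ over the lattice cube $n+[-\ell,\ell]^d$. Jensen's inequality then gives $\varrho\le C_1$.

Put $H=1+\log(C_1/\varrho)$. By (7),
$$\sqrt V\,|\nabla_hw|\le CH.\tag{11}$$
Since $\varrho H$ is bounded, the functions $\varrho$ are uniformly Lipschitz in $z$. The central limit theorem therefore improves to locally uniform convergence of $\varrho$ to the Gaussian density.

Now use (7) with $\lfloor s\sqrt V\rfloor$ steps, and let $V\to\infty$ and then $s\downarrow0$. This gives
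$$\sqrt V\,\nabla_hw\to-h\cdot\Sigma^{-1}z\quad\text{locally uniformly in }z.$$

Separating the cases $\varrho\ge(1+|z|)^{-2d-2}$ and $\varrho<(1+|z|)^{-2d-2}$, we find
$$\varrho H^3\le C\varrho\,(1+|z|)+C(1+|z|)^{-d-1}.$$
Thus $\sum\chi pH^3\le C$. By (11), $\chi V\Upsilon(\nabla_hw)$ is uniformly integrable under $p$.

Hence the first sum in (9) tends to $\frac12\operatorname{tr}(\Gamma\Sigma^{-1})$. Conditions (A1) and (A3) imply $R_j^V\to R_j$ locally in $C^1$, so the second sum tends to $\operatorname{div}b$. Their total is $\frac12\operatorname{tr}(\Sigma^{-1}\dot\Sigma)=\frac12\frac d{dt}\log\det\Sigma$. ∎

## 8. Proof of Theorem 4

Write $n=n_V+Bz$, where the columns of $B$ are a basis of the jump lattice. On compact subsets of the positive class, $r_j/V$ is a polynomial in $z/V$ with convergent coefficients. This gives (A1) and (A3). Expanding in $1/V$ gives (A4) when $n_V-Vx_0$ converges. The rate bounds in (A2) are immediate.

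We return to species coordinates. For nonexplosion and the moment bounds, it suffices to find $C$ such that, for large $V$,
$$\mathbb P\Big(\sup_{t\le T}|X_t|_\infty\ge L\Big)\le L^{C-\frac12\log L}\qquad\text{for all }L\ge V^C.\tag{12}$$

We follow the strategy of [8, 9]: prove an estimate in each logarithmic direction, then combine finitely many directions. The directional estimate is proved here by a different argument, which builds a test function from the Green function itself. We use Dickson's lemma: every subset of $\mathbb N^N$ has finitely many minimal elements.

**Lemma 8.** For each $a\in[0,1]^N$ there is $\epsilon_a>0$ such that the following holds for all large $L$. Let $\mathcal D\subset\mathbb N^N$ be finite. Consider a chain whose rates on $\mathcal D$ vanish unless $n\ge y_j$, and otherwise satisfy $|\log_Lr_j(n)-a\cdot y_j|\le\epsilon_a$. Start it at $z\in\mathcal D$, let $\zeta$ be its exit time, and put
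$$G(n)=\int_0^\infty e^{-t}\,\mathbb P_z(X_t=n,\ t<\zeta)\,dt.$$
Then $Z:=\sum_nG(n)L^{a\cdot(n-z)/2}\le L$.

*Proof.* Otherwise there is a sequence of examples with $L\to\infty$, tolerance tending to zero, and $Z>L$. Define probability measures $\mu(n)=G(n)L^{a\cdot(n-z)/2}/Z$. Pass to a subsequence on which
$$g(y)=\lim\log_L\mu\{n:n\ge y\}\in[-\infty,0]$$
exists for every $y\in\mathbb N^N$. The function $g$ is nonincreasing.

For real $\lambda$, cover $\{g<\lambda\}$ by the orthants above its finitely many minimal elements. This gives, eventually,
$$\mu\{g<\lambda\}\le L^{\lambda-c}\quad\text{for some }c=c(\lambda)>0.\tag{13}$$

Let $\mathcal G$ be the generator, and put $f(n)=L^{a\cdot(n-z)/2+g(n)}$. Dynkin's formula gives $\sum G\,(f-\mathcal Gf)\le f(z)\le1$. For $v\in\mathbb N^N$ put
$$\beta_j(v)=g(v+y_j)+\tfrac12a\cdot y_j,\qquad W_j(v)=\mu(v+y_j)\,r_j(v+y_j)\,L^{-a\cdot y_j/2}.$$
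After division by $Z$, the inequality becomes
$$\sum_n\mu(n)L^{g(n)}+\sum_{j,v}W_j(v)\big(L^{\beta_j(v)}-L^{\beta_{-j}(v)}\big)\le\frac1L.\tag{14}$$
By (13) with $\lambda=-\frac12$, the first sum is at least $\frac12L^{-1/2}$. For a contradiction it suffices to show that the second sum is eventually nonnegative.

The rate assumption, the definition of $g$ and (13) give
$$\sum_{v\ge u}W_j(v)=L^{\beta_j(u)+o(1)}\ \text{ if }\beta_j(u)>-\infty,\qquad\sum_{v:\ \beta_j(v)<\lambda}W_j(v)\le L^{\lambda-c}.\tag{15}$$
If $\beta_j\equiv\beta_{-j}$ for all $j$, the second sum in (14) vanishes. Otherwise let
$$\beta=\max\{\beta_j(u):\beta_j(u)>\beta_{-j}(u)\}.$$
The maximum is attained, by Dickson's lemma and the monotonicity of $\beta_j$.

A negative term has $\beta_j(v)<\beta_{-j}(v)\le\beta$. By (15), the negative terms have total size $O(L^{2\beta-c_0})$ for some $c_0>0$.

Let $(j,u)$ attain $\beta$, and choose $0<\eta<c_0$ with $\beta-\eta>\beta_{-j}(u)$. By (15), the points $v\ge u$ with $\beta_j(v)\ge\beta-\eta$ have total weight $L^{\beta+o(1)}$. They also satisfy $\beta_{-j}(v)\le\beta_{-j}(u)$. So they contribute at least $L^{2\beta-\eta+o(1)}$, which dominates the negative terms. ∎

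The next lemma is a version of the affine approximation lemma of [10], which was also adapted in [8, 9]. We include a proof. Here $|x|=\sum_ix_i$.

**Lemma 9.** Let $t^*>0$, and let $\epsilon:[0,t^*]^N\to(0,\infty)$ be any function. There is a finite family of functions $A(x)=a\cdot x-c(L)$, with $a\in[0,t^*]^N$ and $c(L)\ge0$, that contains $0$ and has the following property.

Suppose $L\to\infty$, $x=x(L)\in[1,\infty)^N$, and $\log_Lx\to w\in[0,t^*]^N$. If a fixed member $A$ is *nearly maximal*, meaning within $\log L$ of the family's maximum at $x$, then $|w-a|_\infty<\epsilon(a)$.

*Proof.* We use induction on $N$. The case $N=0$ is trivial.

*One layer.* Fix $t\in(0,t^*]$. We choose $0=t_{N+1}<t_N<\dots<t_1<t$, taking $k=N,\dots,1$ in turn. For each set $I$ of $k$ coordinates, apply the induction hypothesis on $[0,t_{k+1}]^{I^c}$ with tolerance $a'\mapsto\epsilon(t\mathbf 1_I,a')$. Call the resulting family $\mathcal F_I$. Then choose $t_k\in(t_{k+1},t)$ so that $t-t_k$ is smaller than the tolerances of all members of these families.

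Layer $t$ consists of the functions
$$A(x)=t|x_I|+A'(x_{I^c})-\sum_{l=2}^{|I|}L^{t_l},\qquad I\ne\emptyset,\quad A'\in\mathcal F_I.$$
Its maximum lies between $t|x|-NL^{t_2}$ and $t|x|$.

Suppose $\max_iw_i$ lies in $U_t=(t_1,2t-t_1)$, and $A$ is nearly maximal within the layer, with $|I|=k$.

- If $k<N$, compare with the member that uses all coordinates. Since $A'\le t_{k+1}|x_{I^c}|$, we get $|x_{I^c}|=O(L^{t_{k+1}})$. The induction hypothesis now gives the required bound outside $I$.
- If $k\ge2$ and $i\in I$, compare with the member for $I\setminus\{i\}$ with $A'=0$. This gives $L^{t_k}\le t(x_i+|x_{I^c}|)+\log L$, so $w_i\ge t_k$.
- If $I=\{i\}$, the other coordinates of $w$ are at most $t_2$, so $w_i>t_1$.

Thus $|w_i-t|\le t-t_k<\epsilon(a)$ for $i\in I$, and the conclusion holds within the layer. For $t=0$, use the layer $\{0\}$ and $U_0=(-\epsilon(0),\epsilon(0))$.

*Combining layers.* Cousin's lemma gives a partition $0=s_0<\dots<s_J=t^*$ with tags $\tau_i\in[s_{i-1},s_i]\subset U_{\tau_i}$. Merge intervals with equal tags, so that the tags increase strictly. Only $U_0$ contains $0$, so $\tau_1=0$.

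Subtract $\sum_{l<i}(\tau_{l+1}-\tau_l)L^{s_l}$ from layer $\tau_i$, and take the union of these layers. The maximum of the $(i+1)$-st layer minus that of the $i$-th is
$$(\tau_{i+1}-\tau_i)(|x|-L^{s_i})+o(L^{s_i}).$$
A nearly maximal member of the $i$-th layer therefore forces $\max_lw_l\in[s_{i-1},s_i]\subset U_{\tau_i}$. The result for one layer finishes the proof. ∎

*Proof of (12).* Let $y^*=\max_j|y_j|$. Apply Lemma 9 with $t^*=1$ and $\epsilon(a)=\min\{1/4,\ \epsilon_a/(2y^*)\}$. Regard each member $A$, and the maximum $\Phi$ of the family, as functions of $n$ through $x=n+\mathbf 1$. Put
$$\mathcal D_A=\{n:\ |x|_\infty\le L,\ A\ge\Phi-\log L\}.$$
By compactness, $|\log_Lx-a|_\infty<\epsilon(a)$ on $\mathcal D_A$ for large $L$. For $n\ge y_j$, the factor $n!/(n-y_j)!$ is comparable to $x^{y_j}$. Since the family is finite, Lemma 8 applies on every $\mathcal D_A$ once $L\ge V^C$ with $C$ large.

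At the point with $x_i=\sqrt L$ and all other coordinates $1$, a maximal member has $a_i\ge1/4$. It is nonnegative there, so its constant satisfies $c(L)\le N\sqrt L$. Hence
$$\Phi\ge|x|_\infty/4-N\sqrt L\quad\text{everywhere}.$$
The initial value $\Phi_0$ is at most $CV\le\sqrt L$. Let $\rho$ be the first time at which $\Phi\ge\Phi_0+\log L$. Up to and including $\rho$, the chain satisfies $|x|_\infty<L$. So it suffices to bound $\mathbb P(\rho\le T)$.

On this event, choose a member $A$ that is maximal at time $\rho$. Consider the last jump at which $A$ crosses from at most $\Phi_0$ to above $\Phi_0$. From that jump until just before $\rho$, the chain lies in $\mathcal D_A$. During that period $a\cdot X$ increases by at least $\log L-C$.

The total jump rate on $\mathcal D_A$ is at most $L^C$. Start from any $z\in\mathcal D_A$, and count expected jumps out of states with $a\cdot(n-z)\ge\log L-C$. By Lemma 8, such an excursion occurs within time $T$ with probability at most
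$$e^TL^C\sum_{a\cdot(n-z)\ge\log L-C}G(n)\le L^{C'-\frac12\log L}.$$
The expected number of jumps before $\rho\wedge T$ is at most $TL^C$. Apply the strong Markov property at each of these jumps, and sum over the finitely many members $A$. This proves (12) and Theorem 4. ∎
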